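\documentclass{amsart}

\usepackage[a4paper]{geometry}
\usepackage{amsmath,amsthm,amssymb,mathtools,eucal}
\usepackage{enumerate}
\usepackage{hyperref}

\DeclareMathOperator{\id}{id}
\DeclareMathOperator*{\colim}{colim}
\DeclareMathOperator{\sing}{Sing}
\DeclareMathOperator{\Diag}{Diag}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\dist}{dist}

\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\singc}{\sing_{\mathrm{c}}}
\newcommand{\uG}{\underline{\Gamma}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}
\newtheorem{ex}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}

\title{Singular chains and fibrations of arbitrary stacks}
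\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the effect of the singular functor of Coyne and Noohi on fibrations of
arbitrary stacks of $\infty$-groupoids over topological spaces. A Reedy fibration $p$ is
a weak Serre fibration if and only if $\sing(p)$ is sharp, if and only if $\sing(p)$ is a
homology fibration, if and only if a collared version of $\sing$ takes $p$ to a Kan
fibration. The map $\sing(p)$ itself is a Kan fibration exactly when $p$ is a Serre
fibration whose sections glue along closed simplices. Gluing cannot be omitted: there is
a trivial Serre fibration of topological stacks that $\sing$ does not take to a weak Kan
fibration.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}\label{S:Intro}

Coyne and Noohi \cite{CN} attach to a stack $\X$ over topological spaces a simplicial set
$\sing(\X)$, the diagonal of the nerve of the simplicial groupoid $\X(|\Delta^\bullet|)$.
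They prove that if $p:\X\to\Y$ is a morphism of \emph{Serre topological} stacks which is a
Reedy fibration and a (weak) Serre fibration, then $\sing(p)$ is a (weak) Kan fibration
(\cite{CN}, Theorem 1.2). From this they deduce that $\sing$ preserves weak equivalences
of Serre stacks. The Serre hypothesis is a fibrancy condition on a groupoid presentation,
and it serves to glue maps along closed simplices.

In this paper we find out what happens without that hypothesis, and we prove converses.
Unless we say otherwise, a \emph{stack} is any stack of $\infty$-groupoids; it need not
have an atlas.

\medskip\noindent
{\bf Weak Serre fibrations.} A map of simplicial sets is \emph{sharp} if every pullback
square along it is homotopy cartesian \cite{Rezk}. It is an \emph{$R$-homology fibration}
if its base change to any simplex has the same $R$-homology as the fiber over each vertex
of that simplex. In Section \ref{S:Collar} we attach collars to the standard simplices
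and obtain a functor $\singc$, which preserves finite limits and receives a natural weak
equivalence $\sing\to\singc$. Our main result is the following (Theorem \ref{T:main}).

\begin{theorem}\label{T:intro1}
Let $p:\X\to\Y$ be a Reedy fibration of stacks and $R$ a nonzero ring. The following are
equivalent:
\begin{enumerate}[\rm(a)]
\item $p$ is a weak Serre fibration;
\item $\singc(p)$ is a Kan fibration;
\item $\sing(p)$ is sharp;
\item $\sing(p)$ is an $R$-homology fibration.
\end{enumerate}
\end{theorem}

Up to equivalence every morphism of stacks is a Reedy fibration, and every map of
topological spaces is one. The implication (d)$\Rightarrow$(a) extracts a lifting
property from homology, and to our knowledge it is new even for spaces. It is special to
singular complexes. If $A$ is an acyclic simplicial set that is not contractible, then
$(A\times\Delta^1)/(A\times\{1\})\to\Delta^1$ is a homology fibration but is not sharp.

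\medskip\noindent
{\bf The Kan condition.} One would like the theorem of Coyne and Noohi to hold as stated
for all topological stacks. It does not, and its strict and weak forms fail on the same
example (Theorem \ref{T:counter}).

\begin{theorem}\label{T:intro2}
There is a morphism of topological stacks $p:\X\to|\Delta^3|$ which is a trivial Serre
fibration and a Reedy fibration, but for which $\sing(p)$ is not a weak Kan fibration.
\end{theorem}

Say that $p$ has the \emph{gluing property} if compatible sections of $p$ over the closed
simplices of a finite complex always come from a section over the whole complex
(Definition \ref{D:glue}). Morphisms of Serre stacks have this property, and it is
exactly what the Kan condition requires (Theorem \ref{T:kan}).

\begin{theorem}\label{T:intro3}
Let $p$ be a Reedy fibration of stacks.
\begin{enumerate}[\rm(i)]
\item $\sing(p)$ is a Kan fibration if and only if $p$ is a Serre fibration with the
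gluing property.
\item If $\sing(p)$ is a weak Kan fibration, then $p$ is a weak Serre fibration. The
converse holds if $p$ has the gluing property.
\end{enumerate}
\end{theorem}

In particular, both implications in (\cite{CN}, Theorem 1.2) can be reversed. We do not
give an exact criterion for the weak Kan condition in the absence of gluing. We do answer,
in the negative, the question in (\cite{CN}, Remark 11.3) whether weak Kan fibrations
have the weak lifting property for all trivial cofibrations (Example \ref{E:infinite}).

\medskip\noindent
{\bf Earlier work.} It is known that the singular complex of a general stack has the
expected homotopy type. For sheaves on manifolds this is contained in the
representability theorem of Berwick-Evans, Boavida de Brito and Pavlov \cite{BBP}, and
for sheaves on topological spaces in that of Pavlov \cite{Pavlov}; see also
\cite{Carchedi}. So we claim no novelty for Corollary \ref{C:we}, which removes the Serre
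hypothesis from the theorem on weak equivalences. Noohi \cite{Noohi} established the long
exact homotopy sequence for fibrations of topological stacks. Sufficient conditions for
a pullback to be preserved by realization are given in \cite{BBP}, through a different
notion of weak Kan fibration, and by Clough \cite{Clough}, through his squishy fibrations
of differentiable sheaves. Our collared simplices are a simplicial relative of Clough's
squishy cubes, and their formula uses the whiskered monoids of Boardman and Vogt
\cite{BV}. Lemma \ref{L:MV} is a fiberwise form, for two open sets, of the descent
theorems of \cite{BBP,Pavlov}. The use of delayed homotopies and of partitions of unity
comes from Dold \cite{Dold}, and the passage to germs along compact sets from Gromov
\cite{Gromov}.

\medskip
Section \ref{S:Notation} fixes terminology, and Section \ref{S:Sections} expresses the
lifting conditions through spaces of sections. In Section \ref{S:Collar} we define
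$\singc$ and compute base changes of $\sing(p)$. Section \ref{S:Lifting} contains the
lifting lemmas. Theorem \ref{T:intro1} is proved in Section \ref{S:Main}, Theorem
\ref{T:intro3} in Section \ref{S:Kan}, and Theorem \ref{T:intro2} in Section
\ref{S:Counter}.

\section{Notation and terminology}\label{S:Notation}

\subsection{Presheaves and stacks}
All our statements involve only the values of a stack on separable metrizable spaces. We
therefore work on the essentially small site of \emph{nonempty} separable metrizable
spaces, with open covers. A \emph{presheaf} is a presheaf of simplicial sets on this
site, and an \emph{equivalence} is an objectwise weak equivalence. A \emph{stack} is a
presheaf satisfying homotopy descent for the \v{C}ech nerves of open covers. Stacks of
groupoids, as in \cite{CN}, are included by taking nerves.

Spaces are identified with the presheaves they represent, so the empty space is the empty
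presheaf. Simplicial sets are identified with constant presheaves. We put $I=[0,1]$. The
symbol $\cup'$ denotes a union of \emph{subpresheaves}, which is usually smaller than the
union of spaces. A \emph{finite complex} is a simplicial subset $K$ of some $\Delta^N$,
and we set
\[\tilde K={\bigcup_{\tau\in K}}'\,|\tau|\ \subseteq\ |K|.\]

\subsection{The singular functor}
For a presheaf $\X$, let $\X_\Delta=\X(|\Delta^\bullet|)$ and
$\sing(\X)=\Diag(\X_\Delta)$. Thus $\sing(\X)_n=\Hom(|\Delta^n|\times\Delta^n,\X)$. A
morphism $p:\X\to\Y$ is a \emph{Reedy fibration} if $p_\Delta$ is a Reedy fibration of
simplicial objects in simplicial sets. For groupoids these are the definitions of
\cite{CN}. We use freely that a map of bisimplicial sets which is a weak equivalence on
all rows, or on all columns, is one on diagonals (\cite{GJ}, IV.1.7).

\subsection{Maps of simplicial sets}\label{SS:maps}
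Let $q:E\to S$ be a map of simplicial sets, and write $E_K=K\times_SE$ for $K\to S$. By
(\cite{Rezk}, Proposition 2.7 and Theorem 4.1), $q$ is sharp if and only if
$E_{\Delta^m}\to E_{\Delta^n}$ is a weak equivalence for all
$\Delta^m\to\Delta^n\to S$. We call $q$ an \emph{$R$-homology fibration} if
$E_v\to E_{\Delta^n}$ is an isomorphism on $H_*(-;R)$ for every $\Delta^n\to S$ and every
vertex $v$ of $\Delta^n$.

Following (\cite{CN}, Definition 11.2), $q$ is a \emph{weak Kan fibration} if the
following holds for each contractible $A\subseteq\Delta^n$. Given $\Delta^n\to S$ and a
lift $f:A\to E$, there are a lift $h:\Delta^n\to E$ and a homotopy
$A\times\Delta^1\to E$ over $S$ from $f$ to $h|_A$.

\subsection{Retracts}\label{SS:retracts}
A finite CW complex is a retract of an open subset of some $\mathbb{R}^N$
(\cite{Hatcher}, Corollary A.10), hence of a compact polyhedron. By an \emph{absolute
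retract} we mean a retract of a simplex. Contractible finite CW complexes are absolute
retracts. A map from a closed subset of a metrizable space to an absolute retract extends
to the whole space.

\section{Sections and lifting conditions}\label{S:Sections}

\subsection{Strong fibrations}
A subpresheaf $T'\subseteq T$ is \emph{dense} if every simplex of $T(U)$, for every $U$,
lies in $T'$ locally on $U$. The \emph{closure} of a subpresheaf is the largest
subpresheaf in which it is dense. For example, the presheaf union of a family of
subspaces whose interiors cover a space is dense in that space.

\begin{defn}
A morphism of presheaves is a \emph{strong fibration} if it has the right lifting
property for all monomorphisms which are equivalences and for all dense monomorphisms.
\end{defn}

\begin{lemma}\label{L:replace}
A morphism of stacks $p:\X\to\Y$ factors as a monomorphism $\X\to\X'$ which is an
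equivalence, followed by a strong fibration $p':\X'\to\Y$.
\end{lemma}

\begin{proof}
In the injective model structure choose a fibrant replacement $\Y\to\Y^f$. Factor
$\X\to\Y^f$ as a trivial cofibration followed by a fibration $\X^f\to\Y^f$. Both $\X^f$
and $\Y^f$ are fibrant in the localization at \v{C}ech nerves, so this map is a fibration
there (\cite{Hirschhorn}, Proposition 3.3.16). In that localization the map from a
presheaf to its degreewise sheafification is a weak equivalence (\cite{DHI}, Appendix A).
Hence dense monomorphisms are trivial cofibrations, and $\X^f\to\Y^f$ is strong. Take
$\X'=\X^f\times_{\Y^f}\Y$ and use right properness.
\end{proof}

We call $p'$ a \emph{replacement} of $p$. Strong fibrations are injective fibrations,
and so they are Reedy fibrations.

\subsection{Spaces of sections}
Fix a morphism of presheaves $p:\X\to\Y$. For a presheaf $T$ over $\Y$, a \emph{section}
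over $T$ is a morphism $T\to\X$ over $\Y$. Products $T\times Z$ map to $\Y$ through $T$
unless another map is specified. Define a presheaf $\uG(T)$ and two simplicial sets by
\[\Hom(Z,\uG(T))=\Hom_{\Y}(T\times Z,\X),\qquad \Gamma(T)=\uG(T)(*),\qquad
C(T)=\sing\uG(T).\]
These functors take colimits to limits. A homotopy $T'\times I\to T$ or
$T'\times\Delta^1\to T$ over $\Y$ induces a simplicial homotopy between maps
$C(T)\to C(T')$, because $\sing$ preserves products. A \emph{fiberwise homotopy} between
sections over $T$ is a section over $T\times I$.

\begin{lemma}\label{L:sections}
Let $p$ be a strong fibration.
\begin{enumerate}[\rm(i)]
\item For $T'\subseteq T$ over $\Y$, the map $\uG(T)\to\uG(T')$ is a strong fibration. In
particular, $\Gamma(T)\to\Gamma(T')$ is a Kan fibration.
\item The functors $\Gamma$ and $C$ take equivalences and dense monomorphisms over $\Y$
to weak equivalences.
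\item Fiberwise homotopy is an equivalence relation, and the set $[T]$ of its classes is
$\pi_0C(T)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Both classes of monomorphisms in the definition of a strong fibration are stable under
pushout-product with any monomorphism. This gives (i). It also shows that
$\uG(T)\to\uG(T')$ has the right lifting property for all monomorphisms when
$T'\subseteq T$ belongs to one of the two classes. Part (ii) follows, using mapping
cylinders for general equivalences.

For transitivity in (iii), place two composable homotopies over $[0,1]$ and $[2,3]$.
Extend them, constantly on $[1,2]$, to $[0,2]$ and $[1,3]$, and use that
$[0,2]\cup'[1,3]$ is dense in $[0,3]$. Next, sections in one component of $\Gamma(T)$ are
fiberwise homotopic, since $\Gamma(T\times I)\to\Gamma(T)\times\Gamma(T)$ is a Kan
fibration. The edges of $C(T)$ are the sections over $T\times I\times\Delta^1$, so
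$\pi_0C(T)=[T]$.
\end{proof}

\subsection{Lifting conditions}
Let $p$ be strong. An inclusion $T'\subseteq T$ has the \emph{left lifting property}
(LLP) if, for every $T\to\Y$, all sections over $T'$ extend to $T$. Equivalently,
$\pi_0\Gamma(T)\to\pi_0\Gamma(T')$ is always onto. It has the \emph{weak left lifting
property} (WLLP) if $[T]\to[T']$ is always onto.

For a general morphism of stacks we define these properties using a replacement. The
choice is immaterial, as the homotopy types of the $\Gamma(T)$ do not depend on it.

\begin{defn}
A morphism of stacks is a \emph{(weak) Serre fibration} if
$A\times\{0\}\subseteq A\times I$ has the (W)LLP for every finite CW complex $A$. It is a
\emph{(weak) trivial Serre fibration} if every inclusion of finite CW complexes has the
(W)LLP.
\end{defn}

For stacks of groupoids and a space $T$ with a map $g:T\to\Y$, the set $\pi_0\Gamma(T)$
consists of the isomorphism classes of pairs $(h:T\to\X,\ g\Rightarrow p\circ h)$. So we
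recover (\cite{CN}, Definitions 7.1 and 7.3).

\section{Collared simplices}\label{S:Collar}

\subsection{The functor $\singc$}
For an integer $k\geq0$, make $[-k,\infty)$ a commutative topological monoid with unit
$-k$ by setting $a\oplus b=a+b$ if $a,b\geq0$, and $a\oplus b=\max(a,b)$ otherwise. Write
$a^+=\max(a,0)$ and let
\[D^n_k=\Big\{z\in[-k,1]^{n+1}:\ \sum_iz_i^+=1\Big\}.\]
For $\theta:[n]\to[m]$ put $(\theta_*z)_j=\bigoplus_{\theta(i)=j}z_i$. This defines a
cosimplicial space $D^\bullet_k$, with $D^\bullet_0=|\Delta^\bullet|$. The truncation
$a\mapsto\max(a,-k)$ is a homomorphism, so it gives a cosimplicial map
$\mu:D^\bullet_{k+1}\to D^\bullet_k$.

\begin{defn}
For a presheaf $\X$, let $\sing_k(\X)=\Diag\X(D_k^\bullet)$ and
$\singc(\X)=\colim_k\sing_k(\X)$, the colimit being taken along $\mu^*$.
\end{defn}

The functor $\singc$ preserves finite limits. The functor $\sing_k$ has a left adjoint
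$L_k$ with $L_k\Delta^n=D^n_k\times\Delta^n$; we write $L=L_0$. A face $\tau$ of
$\Delta^n$ determines the face
$D^\tau_k=\{z:z_i=-k\text{ for }i\notin\tau\}$ of $D^n_k$. For $A\subseteq\Delta^n$ put
$A_k=\bigcup_{\tau\in A}D_k^\tau$ and $\tilde A_k=\bigcup'_{\tau\in A}D_k^\tau$. Then
$L_kA=\bigcup'_{\tau\in A}D^\tau_k\times\tau$.

\begin{lemma}\label{L:collar}
The following hold.
\begin{enumerate}[\rm(i)]
\item There are homeomorphisms $D^n_k\cong|\Delta^n|$ compatible with the coface maps.
\item $\mu$ maps an open neighborhood of $D^\tau_{k+1}$ in $D^n_{k+1}$ into $D^\tau_k$.
\item $\mu:D^n_{k+1}\to D^n_k$ is a homotopy equivalence over $D^n_k$.
\item $L_kA\subseteq\tilde A_k\times\Delta^n$ is an equivalence.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), send $z$ to the point with coordinates $(z_i+k)/\sum_j(z_j+k)$. This is
bijective because, for $x\in|\Delta^n|$, the equation $\sum_i(tx_i-k)^+=1$ has a unique
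solution $t>0$. For (ii), take $\{z:z_i<-k\text{ for }i\notin\tau\}$. For (iii), use the
inclusion $D^n_k\subseteq D^n_{k+1}$ and the linear homotopy. Part (iv) is essentially
(\cite{CN}, Lemma 11.6). Given $u\in\tilde A_k(U)$, let $\tau$ be the smallest face with
$u(U)\subseteq D_k^\tau$. The fiber of $L_kA(U)$ over $u$ is the union of the simplices
of $A$ containing $\tau$, which is a cone.
\end{proof}

\subsection{Reedy fibrations}

\begin{lemma}\label{L:reedy}
Let $p:\X\to\Y$ be a Reedy fibration of stacks with replacement $p':\X'\to\Y$.
\begin{enumerate}[\rm(i)]
\item For every $k$, $\sing_k(\X)$ is a deformation retract of $\sing_k(\X')$ over
$\sing_k(\Y)$.
\item $\sing(p)$ has the right lifting property for $A\subseteq\Delta^n$ if and only if
$\tilde A\subseteq|\Delta^n|$ has the LLP.
\end{enumerate}
\end{lemma}

\begin{proof}
Matching objects involve only face maps. So, by Lemma \ref{L:collar}(i),
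$\X(D_k^\bullet)$ and $\X'(D_k^\bullet)$ are Reedy fibrant over $\Y(D_k^\bullet)$. The
map between them is a trivial cofibration, hence the inclusion of a simplicial
deformation retract over $\Y(D_k^\bullet)$. Taking diagonals gives (i).

For (ii), fix $L\Delta^n\to\Y$. Both for $p$ and for $p'$, the simplicial sets
$\Gamma(L\Delta^n)$ and $\Gamma(LA)$ are mapping spaces of bisimplicial sets over
$\Y_\Delta$. The restriction map between them is a Kan fibration by the Reedy condition.
The lifting property says that it is onto on vertices, or equivalently on $\pi_0$. By the
deformation retraction, this holds for $p$ if and only if it holds for $p'$. For $p'$,
Lemmas \ref{L:collar}(iv) and \ref{L:sections}(ii) let us pass from
$LA\subseteq L\Delta^n$ to $\tilde A\times\{0\}\subseteq|\Delta^n|\times\{0\}$. Finally,
every map $|\Delta^n|\times\{0\}\to\Y$ extends to $L\Delta^n$.
\end{proof}

\subsection{Base changes of $\sing(p)$}
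Let $p:\X\to\Y$ be any morphism of presheaves, and let $K\to\sing(\Y)$ be a map. Write
$\X_K$, $\X^k_K$ and $\X_K^{\mathrm c}$ for the base changes to $K$ of $\sing(p)$,
$\sing_k(p)$ and $\singc(p)$. A simplex $\tau\in K_n$ gives a map $L\Delta^n\to\Y$, and
we put $C(\tau)=C(L\Delta^n)$. Let $W(K)$ be the bisimplicial set with
\[W(K)_{n,*}=\coprod_{\tau\in K_n}C(\tau).\]

\begin{rem}\label{R:degenerate}
If $\theta:[m]\to[n]$ is onto, then $C(\tau)\to C(\theta^*\tau)$ is a weak equivalence.
Indeed, let $\delta$ be the largest section of $\theta$. Then $|\delta\theta|$ is
linearly homotopic to the identity over $|\Delta^n|$, and $\delta\theta$ is simplicially
homotopic to the identity over $\Delta^n$.
\end{rem}

\begin{prop}\label{P:basechange}
With this notation:
\begin{enumerate}[\rm(i)]
\item There is a weak equivalence $\X_K\to\Diag W(K)$, natural in $K$.
\item $\X_K\to\X^{\mathrm c}_K$ is a weak equivalence. In particular, taking $\Y$ and $K$
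to be points, $\sing(\X)\to\singc(\X)$ is a weak equivalence.
\item If $p$ is a morphism of stacks such that every $\X(|\Delta^n|)\to\Y(|\Delta^n|)$ is
a Kan fibration, then $\X_K\to\X'_K$ is a weak equivalence.
\end{enumerate}
\end{prop}

\begin{proof}
Let $Z^\bullet$ be either $\Delta^\bullet$ or $L\Delta^\bullet$, and consider the
bisimplicial set
\[V_{n,m}=\coprod_{\tau\in K_n}\Hom_{\Y}(L_k\Delta^n\times Z^m,\X),\]
where $L_k\Delta^n$ maps to $\Y$ by $\mu^k$ followed by $\tau$. Put
$\X(m)=\X^{Z^m}\times_{\Y^{Z^m}}\Y$. Then $V_{*,m}=\X(m)^k_K$, and $\X(0)=\X$.

The presheaf $Z^m$ contracts to its last vertex by a homotopy parametrized by
$L\Delta^1$. So $\X\to\X(m)$ is a homotopy equivalence over $\Y$ for such homotopies.
Now $\sing_k$ preserves limits, and the two ends of $L\Delta^1$ are joined by an edge of
$\sing_k(L\Delta^1)$. Hence $V_{*,0}\to V_{*,m}$ is a simplicial homotopy equivalence,
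and $\X^k_K\to\Diag V$ is a weak equivalence.

For $Z^\bullet=L\Delta^\bullet$ and $k=0$ this is (i). For the same $Z^\bullet$ and any
$k$ we have $V_{n,*}=\coprod_\tau C(L_k\Delta^n)$. By Lemma \ref{L:collar}(iii),
increasing $k$ induces a homotopy equivalence on each $V_{n,*}$. This gives (ii). For
$Z^\bullet=\Delta^\bullet$ and $k=0$, the summand of $V_{n,*}$ indexed by $\tau$ is the
space of lifts of $\tau:\Delta^n\to\Y(|\Delta^n|)$ to $\X(|\Delta^n|)$. It is invariant
under weak equivalences between Kan fibrations over $\Y(|\Delta^n|)$, which gives (iii).
\end{proof}

\begin{cor}\label{C:sharp}
If $\singc(p)$ is a Kan fibration, then $\sing(p)$ is sharp.
\end{cor}

\begin{proof}
Combine Proposition \ref{P:basechange}(ii) with the criterion in Section \ref{SS:maps}.
\end{proof}

\section{Lifting lemmas}\label{S:Lifting}

In this section $p:\X\to\Y$ is a strong fibration of presheaves.

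\subsection{Strict lifts on collared simplices}
Two collars turn a weak lift into a strict one. The first glues the given faces, and the
second absorbs the fiberwise homotopy.

\begin{lemma}\label{L:strict}
Let $A\subseteq\Delta^n$. If $|A|\subseteq|\Delta^n|$ has the WLLP, then $\singc(p)$ has
the right lifting property for $A\subseteq\Delta^n$.
\end{lemma}

\begin{proof}
A lifting problem comes from some $\sing_k(p)$. It then consists of a map
$g:D^n_k\times\Delta^n\to\Y$ and a section $f$ over $L_kA$. We solve it in
$\sing_{k+2}(p)$, and we omit the factor $\Delta^n$ from formulas.

By Lemma \ref{L:collar}(iv), $f$ extends to $\tilde A_k\times\Delta^n$. It extends
further to $\hat A_k\times\Delta^n$, where $\hat A_k$ is the closure of $\tilde A_k$ in
$D^n_k$. By Lemma \ref{L:collar}(ii), $\mu$ maps the space $A_{k+1}$ into $\hat A_k$. So
$f\mu$ is a section over $A_{k+1}\times\Delta^n$, lying over $g\mu$.

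By the hypothesis and Lemmas \ref{L:collar}(i) and \ref{L:sections}(ii), there are a
section $h$ over $D^n_{k+1}\times\Delta^n$ and a fiberwise homotopy $H$ from $f\mu$ to
the restriction of $h$. Choose an open neighborhood $N$ of $A_{k+2}$ in $D^n_{k+2}$ with
$\mu(N)\subseteq A_{k+1}$. Choose $\phi:D^n_{k+2}\to I$ equal to $0$ on $A_{k+2}$ and to
$1$ outside $N$. The sections
\[H\big(\mu z,\min(2\phi(z),1)\big)\ \text{ on }N,\qquad
h(\mu z)\ \text{ on }\{\phi>\tfrac12\}\]
agree on the overlap. The two open sets cover $D^n_{k+2}$, so by density these sections
extend to a section over $D^n_{k+2}\times\Delta^n$. It lies over $g\mu^2$ and restricts
to $f\mu^2$ on $L_{k+2}A$.
\end{proof}

\begin{cor}\label{C:forward}
If $B\times\{0\}\subseteq B\times I$ has the WLLP for all balls $B$, then $\singc(p)$ is
a Kan fibration and $\sing(p)$ is sharp.
\end{cor}

\begin{proof}
Each $|\Lambda^n_i|\subseteq|\Delta^n|$ is homeomorphic to such an inclusion. Apply Lemma
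\ref{L:strict} and Corollary \ref{C:sharp}.
\end{proof}

\subsection{A Mayer--Vietoris lemma}
The next lemma assumes no covering homotopy property of $p$.

\begin{lemma}\label{L:MV}
Let $T=U\cup V$ be an open cover of a separable metrizable space over $\Y$, and let
$O=U\cap V$. Then $C(T)$ is the homotopy fiber product of $C(U)\to C(O)\leftarrow C(V)$.
\end{lemma}

\begin{proof}
Inside $T\times I$ consider
\[M_0=(U\times\{0\})\cup'(O\times I),\qquad M=M_0\cup'(V\times\{1\}).\]
Then $C(M)=C(M_0)\times_{C(O)}C(V)$, where $O$ sits in $M_0$ as $O\times\{1\}$.

\medskip\noindent
{\bf Step 1.} We show that this is a homotopy fiber product, by applying Corollary
\ref{C:forward} to the strong fibration $q:\uG(M_0)\to\uG(O)$. A lifting problem for
$B\times\{0\}\subseteq B\times I$ consists of a section $f$ over $M_0\times B$ and a
section $H$ over $O\times B\times I$. On $O\times B$ we write them as $f(t)$ and $H(u)$,
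with $f(1)=H(0)$. The sections $f(\min(t,1))$ for $t\in[0,2]$ and $H((t-2)^+)$ for
$t\in[1,3]$ agree on $[1,2]$. By density they extend to a section $G(t)$ over
$O\times B\times[0,3]$.

Define two sections over $M_0\times B\times I$, with last coordinate $u$. Both equal $f$
on the part $U\times\{0\}$, and on the part $O\times I$ they are
\[G\big(t(2+u)\big)\qquad\text{and}\qquad G\big(t(1+u)\big).\]
The first restricts to $H$ at $t=1$, so it is a lift of $H$ through $q$. The second is a
homotopy from $f$ to the initial value of this lift. It is constant at $t=1$, so it is
fiberwise for $q$. Hence $\sing(q)$ is sharp.

\medskip\noindent
{\bf Step 2.} The projection $M_0\to U$ is a homotopy equivalence over $U$. It remains to
show that $C(T)\to C(M)$ is a weak equivalence. We may replace $M$ by its closure
$\hat M$ in $T\times I$. Choose $\lambda:T\to I$ equal to $0$ near $T\setminus V$ and to
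$1$ near $T\setminus U$. Then $x\mapsto(x,\lambda(x))$ maps $T$ into $\hat M$. The
homotopy $(x,(1-u)t+u\lambda(x))$ preserves $\hat M$: over $O$ it stays in $O\times I$,
and near a point outside $V$ (respectively $U$) both $t$ and $\lambda$ are $0$
(respectively $1$). So $\hat M\to T$ is a homotopy equivalence over $T$.
\end{proof}

\subsection{A criterion on components}
Consider the following condition.
\begin{equation}\tag{P}
\text{For every map $|\Delta^n|\to\Y$ and every vertex $v$, the map
$[\,|\Delta^n|\,]\to[v]$ is bijective.}
\end{equation}
Although it concerns only $\pi_0$, it controls the higher homotopy groups.

\begin{lemma}\label{L:contractible}
Assume {\rm(P)}. Let $j:T'\to T$ be a cellular map of contractible finite CW complexes
over $\Y$. Then $C(j):C(T)\to C(T')$ is a weak equivalence.
\end{lemma}

\begin{proof}
For any $t\in T$ we can embed $T$ in a simplex so that $t$ is a vertex. To do so, embed
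$T$ in a facet and move each point $x$ towards the opposite vertex, giving that vertex
the weight $1-d(x,t)$ for a metric $d\leq1$. As $T$ is a retract of this simplex,
$[T]\to[t]$ is a retract of a bijection. The same holds for $T'$, so $C(j)$ is bijective
on $\pi_0$.

We show by induction on $m\geq-1$, for all such $j$ at once, that the homotopy fibers of
$C(j)$ are $m$-connected. We have just seen that they are nonempty. Let $M$ be the double
mapping cylinder of $T\leftarrow T'\to T$, and $j':M\to T$ the fold map. This is again a
cellular map of contractible finite CW complexes over $\Y$. Cover $M$ by the complements
$U$ and $V$ of its two ends. Over $T$, the open sets $U$, $V$ and $U\cap V$ are homotopy
equivalent to $T$, $T$ and $T'$, by the compatible collapse maps. So Lemma \ref{L:MV}
identifies $C(j')$ with the diagonal
\[C(T)\longrightarrow C(T)\times^h_{C(T')}C(T).\]
The homotopy fibers of the diagonal are the spaces of paths between two points in a
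homotopy fiber of $C(j)$. They are $(m-1)$-connected by induction, so the homotopy fibers
of $C(j)$ are $m$-connected.
\end{proof}

\begin{prop}\label{P:criterion}
If {\rm(P)} holds, then $A\times\{0\}\subseteq A\times I$ has the WLLP for every finite
CW complex $A$. If moreover $C(v)$ is contractible for every point $v\to\Y$, then every
inclusion of finite CW complexes has the WLLP.
\end{prop}

\begin{proof}
Let $r:\Omega\to A$ be a retraction of an open set $\Omega\subseteq\mathbb{R}^N$. Use $r$
to extend a given map $A\times I\to\Y$ to $\Omega\times I$. For $B\subseteq\Omega$ put
$F(B)=C(B\times I)$ and $F'(B)=C(B\times\{0\})$. For compact $Q\subseteq\Omega$, let
$F\langle Q\rangle$ and $F'\langle Q\rangle$ be the colimits of $F$ and $F'$ over the
neighborhoods of $Q$.

Let $Q_1,Q_2$ be compact. The unions and the intersections of their open
$\epsilon$-neighborhoods are cofinal among the neighborhoods of $Q_1\cup Q_2$ and of
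$Q_1\cap Q_2$. Filtered colimits preserve homotopy cartesian squares. Thus, by Lemma
\ref{L:MV}, both $F\langle-\rangle$ and $F'\langle-\rangle$ take the square formed by
$Q_1\cap Q_2$, $Q_1$, $Q_2$ and $Q_1\cup Q_2$ to a homotopy cartesian square.

The map $F\langle Q\rangle\to F'\langle Q\rangle$ is an isomorphism for $Q=\emptyset$. If
$Q$ is nonempty and convex, its closed $\epsilon$-neighborhoods are balls, and the map is
a weak equivalence by Lemma \ref{L:contractible}. By induction on $m$, it is a weak
equivalence for every union of $m$ compact convex sets.

Take such a union $Q$ with $A\subseteq Q\subseteq\Omega$. A section $f$ over
$A\times\{0\}$ gives a class $[fr]\in\pi_0F'\langle Q\rangle$. Lift it to
$\pi_0F\langle Q\rangle$ and restrict to $A\times I$. This proves the first claim.

For the second, start with a map $A\to\Y$ and repeat the argument with $F(B)=C(B)$ and
$F'(B)=*$. We find that $F\langle Q\rangle$ is contractible. Its $\pi_0$ maps onto $[A]$,
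thanks to $r$. So $[A]$ is a single point for every finite CW complex $A$ over $\Y$, and
the claim follows.
\end{proof}

\section{Singular functor detects weak Serre fibrations}\label{S:Main}

\subsection{From homology to components}

\begin{lemma}\label{L:homology}
Let $p$ be a strong fibration and $R$ a nonzero ring. If $\sing(p)$ is an $R$-homology
fibration, then {\rm(P)} holds.
\end{lemma}

\begin{proof}
All homology has coefficients in $R$. Let $\sigma:\Delta^n\to\sing(\Y)$ be a simplex with
$n\geq1$, and let $\Lambda=\Lambda^n_i$. We claim that
$H_*(\X_{\Delta^n},\X_\Lambda)=0$. The horn $\Lambda$ is built from the vertex $i$ by
pushouts along horn inclusions of smaller dimension, and base change preserves pushouts.
By induction on $n$, the map $\X_{\{i\}}\to\X_\Lambda$ is a homology isomorphism. So is
$\X_{\{i\}}\to\X_{\Delta^n}$ by hypothesis, and the claim follows.

By Proposition \ref{P:basechange}(i), the spectral sequence of the pair of bisimplicial
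sets $(W(\Delta^n),W(\Lambda))$ converges to zero. Its $q$th row on the $E^1$ page is the
normalized complex of the simplicial module
\[[s]\longmapsto\bigoplus_{\tau\in\Delta^n_s\setminus\Lambda_s}H_q(C(\tau)).\]
By Remark \ref{R:degenerate}, the degenerate submodule is the sum of the terms with
$\tau$ degenerate. Only two nondegenerate simplices lie outside $\Lambda$. So $E^1$ has
two adjacent columns, and $d^1$ is, up to sign, the restriction map
\[H_q(C(\sigma))\longrightarrow H_q(C(d_i\sigma)).\]
There is no room for higher differentials, so this map is an isomorphism. Taking $q=0$
and using $R\neq0$, we see that $\pi_0C(\sigma)\to\pi_0C(d_i\sigma)$ is bijective.

Composing face maps, $\pi_0C(\sigma)\to\pi_0C(v)$ is bijective for each vertex $v$. For a
simplex of the form $L\Delta^n\to|\Delta^n|\to\Y$ we have
$\pi_0C(\sigma)=[\,|\Delta^n|\,]$ by Lemma \ref{L:sections}. This gives (P).
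\end{proof}

\subsection{The main theorem}

\begin{theorem}\label{T:main}
For a Reedy fibration of stacks $p:\X\to\Y$, conditions {\rm(a)--(d)} of Theorem
\ref{T:intro1} are equivalent to each other, and to {\rm(P)} for a replacement of $p$.
The following are also equivalent:
\begin{enumerate}[\rm(a$'$)]
\item $p$ is a weak trivial Serre fibration;
\item $\singc(p)$ is a trivial Kan fibration;
\item $\sing(p)$ is sharp and is a weak equivalence.
\end{enumerate}
If {\rm(b)} and {\rm(b$'$)} are omitted, it is enough to assume that each
$\X(|\Delta^n|)\to\Y(|\Delta^n|)$ is a Kan fibration.
\end{theorem}

\begin{proof}
Suppose first that $p$ is strong. Corollaries \ref{C:forward} and \ref{C:sharp} give
(a)$\Rightarrow$(b)$\Rightarrow$(c), and (c)$\Rightarrow$(d) is clear. Lemma
\ref{L:homology} and Proposition \ref{P:criterion} give
(d)$\Rightarrow$(P)$\Rightarrow$(a).

Lemma \ref{L:strict} with $A=\partial\Delta^n$ gives (a$'$)$\Rightarrow$(b$'$). Under
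(b$'$), Proposition \ref{P:basechange}(ii) shows that $\X_K\to K$ is a weak equivalence
for every $K$, whence (c$'$). Under (c$'$), condition (P) holds and the fibers
$\X_v=C(v)$ are contractible. So Proposition \ref{P:criterion} gives (a$'$).

Now let $p$ be a Kan fibration on each simplex, with replacement $p'$. Conditions (a) and
(a$'$) are the same for $p$ and $p'$ by definition. So are (c), (d) and (c$'$), by
Proposition \ref{P:basechange}(iii).

Finally, let $p$ be a Reedy fibration. A lifting problem for $\singc(p)$ that can be
solved for $\singc(p')$ is solved in some $\sing_k(\X')$. The retraction of Lemma
\ref{L:reedy}(i) then gives a solution in $\sing_k(\X)$. So (b) and (b$'$) pass from $p'$
to $p$. Conversely, (b) and (b$'$) for $p$ imply (c) and (c$'$) for $p$, by Proposition
\ref{P:basechange}(ii).
\end{proof}

Since $\sing$ takes equivalences to weak equivalences, the following consequences need no
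Reedy hypothesis.

\begin{cor}
Let $\X\to\Y$ be a weak Serre fibration of stacks and $\Z\to\Y$ any morphism of stacks.
Then $\sing$ takes the homotopy fiber product of $\X$ and $\Z$ over $\Y$ (the $2$-fiber
product, for stacks of groupoids) to the homotopy fiber product of $\sing(\X)$ and
$\sing(\Z)$ over $\sing(\Y)$.
\end{cor}

\begin{proof}
A model for it is $\X'\times_\Y\Z$. The functor $\sing$ preserves limits, and $\sing(p')$
is sharp.
\end{proof}

\begin{cor}\label{C:we}
A morphism $f$ of topological stacks is a weak equivalence if and only if $\sing(f)$ is a
weak equivalence.
\end{cor}

\begin{proof}
Every topological stack has a classifying atlas, which is a weak trivial Serre fibration
from a space and defines its homotopy groups (\cite{Noohi}, Corollary 3.17). By Theorem
\ref{T:main}, $\sing$ takes such an atlas to a weak equivalence. As in the proof of
(\cite{CN}, Theorem 12.2), $f$ is covered, up to $2$-isomorphism, by a map between
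classifying atlases. So the statement reduces to the case of spaces.
\end{proof}

\section{When $\sing(p)$ is a Kan fibration}\label{S:Kan}

\subsection{The gluing property}

\begin{defn}\label{D:glue}
A morphism of stacks has the \emph{gluing property} if $\tilde K\subseteq|K|$ has the LLP
with respect to it for every finite complex $K$.
\end{defn}

\begin{ex}
By (\cite{CN}, Corollary 5.6), applied to a Reedy fibrant model, the value of a Serre
topological stack on $|K|$ is the homotopy limit of its values on the simplices of $K$.
Passing to fibers, $\Gamma(|K|)\to\Gamma(\tilde K)$ is a weak equivalence for any
morphism of Serre stacks. So such morphisms have the gluing property. So does any
morphism whose base changes to compact polyhedra are Serre stacks, for instance a
representable one.
\end{ex}

\subsection{Two extension lemmas}
In this subsection $p$ is a strong fibration such that $\tilde A\subseteq|\Delta^N|$ has
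the LLP for every contractible $A\subseteq\Delta^N$.

\begin{lemma}\label{L:AR}
Let $P$ be an absolute retract with closed subsets $P_1,\dots,P_m$, $m\geq1$. Suppose
that $P_S=\bigcap_{i\in S}P_i$ is an absolute retract for every nonempty $S$. Then
$\bigcup'_iP_i\subseteq P$ has the LLP.
\end{lemma}

\begin{proof}
Choose an embedding $e:P\to|\Delta^M|$, and let $N=m+M$. Rescaling the vector
\[\big(\dist(x,P_1),\dots,\dist(x,P_m),e(x)\big)\]
defines an embedding $\iota:P\to|\Delta^N|$. It satisfies $\iota^{-1}(F_i)=P_i$, where
$F_1,\dots,F_m$ are the first $m$ facets. Put $F_S=\bigcap_{i\in S}F_i$,
$F_\emptyset=|\Delta^N|$ and $P_\emptyset=P$.

We define $\rho:|\Delta^N|\to P$ with $\rho\iota=\id$ and $\rho(F_S)\subseteq P_S$, by
descending induction on $S$. On the closed subset
$\iota(P_S)\cup\bigcup_{S'\supsetneq S}F_{S'}$ of $F_S$ the map is already prescribed,
with values in $P_S$, and it extends because $P_S$ is an absolute retract. Thus our
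inclusion is a retract of $\bigcup'_iF_i\subseteq|\Delta^N|$. The union of these facets
is a cone, so the hypothesis applies.
\end{proof}

\begin{lemma}\label{L:patch}
For every finite complex $K$, the inclusions $|K|\times\{0\}\subseteq|K|\times I$ and
$\tilde K\subseteq|K|$ have the LLP.
\end{lemma}

\begin{proof}
Let $x_1,\dots,x_r$ be the barycentric coordinates on $|K|$. Fix $0<\epsilon<1/r$ and put
\[\lambda_j(x)=\frac{(x_j-\epsilon)^+}{\sum_i(x_i-\epsilon)^+},\qquad
N_j=\{x_j\geq\epsilon/2\},\qquad
G_j=\{(x,t):t\leq\lambda_1(x)+\dots+\lambda_j(x)\}.\]
Thus $G_0=|K|\times\{0\}$ and $G_r=|K|\times I$. Let $E$ be either empty or
$\tilde K\times I$, and put $E_j=G_j\cup'E$. We claim that sections extend from $E_{j-1}$
to $E_j$, for any map $|K|\times I\to\Y$.

The presheaf $E_{j-1}\cap(N_j\times I)$ is the union of $G_{j-1}\cap(N_j\times I)$ and,
if $E$ is nonempty, of the sets $(|\tau|\cap N_j)\times I$ with $j\in\tau\in K$. Every
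intersection of these sets is $B\times I$ or its retract $G_{j-1}\cap(B\times I)$, where
$B$ is a compact polyhedron which is star-shaped about the vertex $j$. So all the
intersections are absolute retracts, and by Lemma \ref{L:AR} a section over $E_{j-1}$
extends to $E_{j-1}\cup'(N_j\times I)$. The closure of this presheaf contains $E_j$.
Indeed, the open set $\{x_j>\epsilon/2\}$ lies in $N_j$, and $G_j=G_{j-1}$ over the open
set $\{x_j<\epsilon\}$. This proves the claim. For empty $E$ we obtain the first
assertion.

Now let $f$ be a section over $\tilde K$, lying over $g:|K|\to\Y$. Extend it to the
closure $\hat K$ of $\tilde K$ in $|K|$. The map $\lambda=(\lambda_j):|K|\to|K|$
preserves every simplex. It lands in $\hat K$, because it maps a neighborhood of each
simplex into that simplex. So $h(x,t)=(1-t)\lambda(x)+tx$ maps
$(|K|\times\{0\})\cup'(\tilde K\times I)$ into $\hat K$. By the claim, $fh$ extends to a
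section over $|K|\times I$ lying over $gh$. At $t=1$ it is an extension of $f$ to $|K|$.
\end{proof}

\subsection{The criterion}

\begin{theorem}\label{T:kan}
Let $p$ be a Reedy fibration of stacks.
\begin{enumerate}[\rm(i)]
\item $\sing(p)$ is a Kan fibration if and only if $p$ is a Serre fibration with the
gluing property.
\item If $\sing(p)$ is a weak Kan fibration, then $p$ is a weak Serre fibration. The
converse holds if $p$ has the gluing property.
\end{enumerate}
\end{theorem}

\begin{proof}
All sections are taken for a replacement $p'$.

(i) If $p$ is a Serre fibration with the gluing property, then both inclusions
$\tilde\Lambda^n_i\subseteq|\Lambda^n_i|\subseteq|\Delta^n|$ have the LLP. So $\sing(p)$
is a Kan fibration by Lemma \ref{L:reedy}(ii). Conversely, if $\sing(p)$ is a Kan
fibration, the same lemma shows that Lemma \ref{L:patch} applies to $p'$. This gives the
gluing property and the covering homotopy property for compact polyhedra. The latter
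passes to their retracts, which include all finite CW complexes.

(ii) Let $p$ be a weak Serre fibration with the gluing property, and let
$A\subseteq\Delta^n$ be contractible. For any map $|\Delta^n|\to\Y$, the maps
$[\,|\Delta^n|\,]\to[\,|A|\,]\to[\tilde A]$ are onto. For the first we use Theorem
\ref{T:main} and Lemma \ref{L:contractible}, and for the second, gluing. By Lemma
\ref{L:collar}(iv), $LA\subseteq L\Delta^n$ has the WLLP. A fiberwise homotopy over
$LA\times I$ gives a simplicial one by composition with
$L(A\times\Delta^1)\to LA\times L\Delta^1\to LA\times I$. Hence $\sing(p')$ is a weak Kan
fibration, and so is its retract $\sing(p)$.

Conversely, let $\sing(p)$ be a weak Kan fibration. By Lemma \ref{L:reedy}(i), lifting
problems for $\sing(p')$ and contractible $A\subseteq\Delta^m$ can be solved up to a
finite chain of simplicial homotopies over the base. We verify (P). Regard a map
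$|\Delta^n|\to\Y$ as a simplex $\sigma$ of $\sing(\Y)$. Each lift of $\sigma$ has a class
in $[L\Delta^n]=[\,|\Delta^n|\,]$, and each class arises in this way.

Let $\theta:[m]\to[n]$ be onto, and let $h$ be a lift of $\theta^*\sigma$. Then the
faces $\delta^*h$, for the various sections $\delta$ of $\theta$, all have the same
class. This is because each $\delta^*$ is inverse to the bijection $\theta^*$ of Remark
\ref{R:degenerate}. Applying this to the simplices of a prism, we see that lifts of
$\sigma$ which are simplicially homotopic over $\sigma$ have the same class.

Weak lifting for $\{v\}\subseteq\Delta^n$ now shows that $[\,|\Delta^n|\,]\to[v]$ is
onto. For injectivity, let $f_0,f_1$ be sections over $|\Delta^n|$ whose values at $v$
are joined by a fiberwise homotopy $\omega$. Define $\theta:[2n+1]\to[n]$ by
$\theta(2i)=\theta(2i+1)=i$. Let $A\subseteq\Delta^{2n+1}$ be the union of the face on
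the even vertices, the face on the odd vertices, and the edge $\{2v,2v+1\}$. It is
contractible, and $f_0,f_1,\omega$ define a lift of $\theta^*\sigma$ over it. Let $h$ be
a weak solution of this lifting problem. Its even and odd faces have the classes of $f_0$
and $f_1$, and these classes agree by the previous paragraph. So (P) holds, and $p$ is a
weak Serre fibration by Proposition \ref{P:criterion}.
\end{proof}

\section{Counterexamples}\label{S:Counter}

\subsection{A trivial Serre fibration that does not give a weak Kan fibration}
Let $y_0,\dots,y_3$ be the coordinates on $|\Delta^3|$. For $w\in[0,\infty)^3$ put
$|w|=w_1+w_2+w_3$. In $|\Delta^3|\times[0,\infty)^3$ consider the subspaces
$Z_\infty=\{w\neq0\}$ and
\[Z_S=\big\{(y,w):\ w_j=0\text{ for }j\in\{1,2,3\}\setminus S,\ \
y_i\leq|w|\text{ for }i\in S\big\},\qquad\emptyset\neq S\subseteq\{1,2,3\}.\]
Let $\X(T)$ be the set of continuous maps $(y,w):T\to|\Delta^3|\times[0,\infty)^3$ which,
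locally on $T$, land in one of these eight subspaces. Then $\X$ is the quotient stack of
the topological groupoid $\coprod Z_\alpha\cap Z_\beta\rightrightarrows\coprod Z_\alpha$.
Let $p:\X\to|\Delta^3|$ be the projection. As a map of sheaves of sets, $p$ is a strong
fibration, and in particular a Reedy fibration.

\begin{theorem}\label{T:counter}
The morphism $p$ is a trivial Serre fibration. The map $\sing(p)$ is not a weak Kan
fibration, even if finite chains of homotopies are allowed in the definition.
\end{theorem}

\begin{proof}
{\bf Step 1: $p$ is a trivial Serre fibration.} Let $A\subseteq B$ be an inclusion of
finite CW complexes, $y:B\to|\Delta^3|$ a map, and $(y,w)\in\X(A)$. If $A$ is empty, take
$w=(1,0,0)$ on $B$. Otherwise, let $V_i\subseteq A$ be the interior of $\{y_i\leq|w|\}$
for $i=1,2,3$, and let $V_\infty=\{w\neq0\}$. These four open sets cover $A$. Choose a
partition of unity $d_1,d_2,d_3,d_\infty$ with closed supports contained in them, and put
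$d=(d_1+d_\infty,d_2,d_3)$, so that $|d|=1$. Let $r:N\to A$ be a retraction of an open
neighborhood of $A$ in $B$. For $b\in N$ set
\[\rho(b)=\dist(b,A)+\sum_{i=1}^3|y_i(b)-y_i(rb)|,\qquad w'(b)=w(rb)+\rho(b)\,d(rb).\]
Then $w'$ extends $w$ and is nonzero outside $A$.

Let $a\in A$ with $w(a)=0$, and put $S=\{i:a\in V_i\}$. Near $a$ in $A$, the map $(y,w)$
lands in some $Z_{S_0}$, and necessarily $S_0\subseteq S$. So for $j\notin S$ the $j$th
coordinates of both $w$ and $d$ vanish near $a$, and hence so does $w'_j$. For $i\in S$
and $b$ near $a$,
\[y_i(b)\leq y_i(rb)+\rho(b)\leq|w(rb)|+\rho(b)=|w'(b)|.\]
Thus $(y,w')$ lands in $Z_S$ near $a$, and $(y,w')\in\X(N)$. Finally, choose
$\phi:B\to I$ with support in $N$ and equal to $1$ near $A$. Then
$\phi w'+(1-\phi)(1,0,0)$ equals $w'$ near $A$ and is nonzero outside $A$, so it is the
required extension.

\medskip\noindent
{\bf Step 2: an obstruction to filling.} Let $(y,w)\in\X(T)$ and $t\in T$. Say that
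$j\in\{1,2,3\}$ is \emph{excluded at $t$} if $t$ lies in the closure of
$\{w=0,\ y_j>0\}$. In that case $w(t)=0$, so near $t$ the map lands in some $Z_S$, and
$j\notin S$. We conclude:
\begin{equation}\label{Eq:excluded}
\text{if $j$ is excluded at $t$, then $w_j=0$ near $t$; and $1,2,3$ are not all excluded
at $t$.}
\end{equation}

Let $\Lambda=\Lambda^3_0$, mapping to $\sing|\Delta^3|$ through the identity simplex.
Call a lift $\Lambda\to\sing(\X)$ \emph{pinned} if $w$ vanishes near the vertex $0$ on
each of the edges $01$, $02$ and $03$. Taking $w=0$ gives a pinned lift, since the face
$\{y_i=0\}$ then lands in $Z_{\{i\}}$. By \eqref{Eq:excluded}, no pinned lift extends to
a lift over $\Delta^3$. It remains to prove that a lift homotopic over the base to a
pinned one, in either direction, is pinned.

\medskip\noindent
{\bf Step 3: homotopy invariance.} Consider a homotopy
$\Lambda\times\Delta^1\to\sing(\X)$ over the base. For $0\leq m\leq4$, let $f_m$ be its
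restriction to the copy of $\Lambda$ in which the vertices $\geq m$ are at time $1$ and
the others at time $0$. The ends of the homotopy are $f_4$ and $f_0$. The lifts $f_m$ and
$f_{m+1}$ use different copies of the vertex $m$ and the same copies of the other
vertices. Suppose that one of the two is pinned. Call its copy of that vertex $m$, and
the other copy $m'$. We show that the other lift is pinned. Simplices of
$\Lambda\times\Delta^1$ are denoted by their sets of vertices.

Let $m\neq0$, and write $\{1,2,3\}=\{m,i,j\}$. On the tetrahedron $\{0,m,m',i\}$ both $m$
and $i$ are excluded at the vertex $0$, so $w_m=w_i=0$ near it. Likewise $w_m=w_j=0$ near
$0$ on $\{0,m,m',j\}$. Hence $w=0$ near $0$ on the common edge $\{0,m'\}$. The other two
edges at $0$ are unchanged.

Let $m=0$. Let $J$ be the set of points $t$ of the edge $\{0,0'\}$ such that, for each
$i$, the index $i$ is excluded at $t$ on the triangle $\{0,0',i\}$. This set is closed and
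contains $0$. Let $t\in J$ and $\{1,2,3\}=\{i,j,l\}$. By \eqref{Eq:excluded}, near $t$ we
have $w_i=w_j=0$ on $\{0,0',i,j\}$, and $w_i=w_l=0$ on $\{0,0',i,l\}$. So $w=0$ near $t$
on $\{0,0',i\}$, for each $i$. It follows that $J$ is open, and so $0'\in J$. Therefore
$w=0$ near $0'$ on each edge $\{0',i\}$, as required.
\end{proof}

By Theorem \ref{T:main}, $\sing(p)$ is nevertheless sharp and a weak equivalence, and
$\singc(p)$ is a trivial Kan fibration.

\subsection{Infinite trivial cofibrations}

\begin{ex}\label{E:infinite}
Let $K$ be a wedge of edges $e_1,e_2,\dots$ at a vertex $v$. Let
$X\subseteq|K|\times[0,\infty)$ consist of the points $(b,t)$ such that $t\geq n$
whenever $b\in|e_n|\setminus\{v\}$, with the compactly generated topology. Let
$p:X\to|K|$ be the projection.

A map from a finite CW complex to $|K|$ lands in finitely many edges. So it has a lift
with $t$ constant, and any two lifts are joined by a linear fiberwise homotopy. Thus $p$
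is a weak trivial Serre fibration of spaces, and $\sing(p)$ is a weak Kan fibration by
Theorem \ref{T:kan}.

However, the unit $K\to\sing|K|$ has no lift to $\sing(X)$. The value $t$ of a lift at
$v$ would satisfy $t\geq n$ for all $n$, by continuity along $e_n$. So $\sing(p)$ does
not have the weak lifting property for the trivial cofibration $\{v\}\subseteq K$.
\end{ex}

\begin{thebibliography}{99}

\bibitem{BBP}
D.~Berwick-Evans, P.~Boavida de Brito and D.~Pavlov, \emph{Classifying spaces of
infinity-sheaves}, arXiv:1912.10544.

\bibitem{BV}
J.~M. Boardman and R.~M. Vogt, \emph{Homotopy invariant algebraic structures on
topological spaces}, Lecture Notes in Math. 347, Springer, 1973.

\bibitem{Carchedi}
D.~Carchedi, \emph{On the homotopy type of higher orbifolds and Haefliger classifying
spaces}, arXiv:1504.02394.

\bibitem{Clough}
A.~Clough, \emph{The homotopy theory of differentiable sheaves}, arXiv:2309.01757.

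\bibitem{CN}
T.~Coyne and B.~Noohi, \emph{Singular chains on topological stacks, I}, arXiv:1502.04995.

\bibitem{Dold}
A.~Dold, \emph{Partitions of unity in the theory of fibrations}, Ann. of Math. (2)
\textbf{78} (1963), 223--255.

\bibitem{DHI}
D.~Dugger, S.~Hollander and D.~C. Isaksen, \emph{Hypercovers and simplicial presheaves},
Math. Proc. Cambridge Philos. Soc. \textbf{136} (2004), 9--51.

\bibitem{GJ}
P.~G. Goerss and J.~F. Jardine, \emph{Simplicial homotopy theory}, Progress in Math. 174,
Birkh\"auser, 1999.

\bibitem{Gromov}
M.~Gromov, \emph{Partial differential relations}, Springer, 1986.

\bibitem{Hatcher}
A.~Hatcher, \emph{Algebraic topology}, Cambridge University Press, 2002.

\bibitem{Hirschhorn}
P.~S. Hirschhorn, \emph{Model categories and their localizations}, Math. Surveys Monogr.
99, Amer. Math. Soc., 2003.

\bibitem{Noohi}
B.~Noohi, \emph{Fibrations of topological stacks}, Adv. Math. \textbf{252} (2014),
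612--640; arXiv:1010.1748.

\bibitem{Pavlov}
D.~Pavlov, \emph{Numerable open covers and representability of topological stacks},
arXiv:2203.03120.

\bibitem{Rezk}
C.~Rezk, \emph{Fibrations and homotopy colimits of simplicial sheaves},
arXiv:math/9811038.

\end{thebibliography}

\end{document}
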